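\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathtools,enumitem}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}

\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bD}{\mathbb D}
\newcommand{\bE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\Dbar}{\overline{\mathbb D}}
\newcommand{\Wulff}{\mathcal W_F}
\newcommand{\ind}{\operatorname{ind}}

\title[Hopf--Nitsche-type theorem without uniform ellipticity]
{Hopf--Nitsche-type theorem for anisotropic capillary disks without uniform ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53A10, 53C42, 35J70}
\keywords{anisotropic mean curvature, capillary surface, Hopf's theorem, Wulff shape, degenerate ellipticity}

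\begin{document}

\begin{abstract}
For every strictly convex integrand of class $C^1$, we show that a $C^1$ immersed disk of constant anisotropic mean curvature which meets a plane transversally under the anisotropic capillary condition is a Wulff cap. The same proof shows that immersed spheres of constant anisotropic mean curvature are Wulff shapes.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Hopf \cite{Hopf}, round spheres are the only immersed spheres of constant mean curvature in $\bR^3$. Wente's tori \cite{Wente} show that the topological hypothesis is needed. Nitsche \cite{Nitsche} proved the analogous statement for free boundary disks in a ball, and his argument also covers capillary disks on a plane; see \cite{RosSouam}. These proofs count the zeros of the Hopf differential, which is built from second derivatives of the surface.

Let $F:\bS^2\to(0,\infty)$, extended to $\bR^3$ with homogeneity one. We call $F$ \emph{admissible} if it is $C^1$ away from the origin and strictly convex, in the sense that $F(a+b)<F(a)+F(b)$ for linearly independent $a,b$. The Cahn--Hoffman map $\Phi=\nabla F|_{\bS^2}$ is then a homeomorphism onto the Wulff shape $\Wulff$. This is a strictly convex closed $C^1$ surface with outer normal $\xi$ at $\Phi(\xi)$, and every such surface enclosing the origin arises in this way \cite[Section~1.7]{Schneider}.

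For an oriented $C^1$ immersion $X:\Sigma\to\bR^3$ with unit normal $\nu$, put $\nu_F=\Phi(\nu)$ and $\mathcal A_F(X)=\int_\Sigma F(\nu)\,dA$. We say that $X$ has \emph{constant anisotropic mean curvature} (CAMC) $H_F\in\bR$ if
\begin{equation}\label{eq:CAMC}
 \frac{d}{dt}\Big|_{t=0}\mathcal A_F(X+tV)=H_F\int_\Sigma V\cdot\nu\,dA
\end{equation}
for every $C^1$ field $V$ with compact support in the interior of $\Sigma$. For $F$ and $X$ of class $C^2$, this means $\operatorname{tr}(d\nu_F)=H_F$. Koiso and Palmer \cite{KP} proved that CAMC spheres are Wulff shapes when $F$ is smooth and uniformly elliptic, that is, $D^2F+F\operatorname{Id}>0$ on $\bS^2$. See also Ando \cite{Ando}, and the extensions by G\'alvez and Mira \cite{GM} and by G\'alvez, Mira and Tassi \cite{GMT}.

Now let $\bD$ be the unit disk and $\bR^3_+=\{x\cdot E_3>0\}$, where $E_3=(0,0,1)$. The anisotropic capillary boundary condition for $X:\Dbar\to\bR^3$ is
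\begin{equation}\label{eq:Young}
 X\cdot E_3=0,\qquad -\nu_F\cdot E_3=\omega_0\qquad\text{on }\partial\bD,
\end{equation}
where $\omega_0$ is a constant. The surface meets the plane transversally exactly when
\begin{equation}\label{eq:range}
 -F(E_3)<\omega_0<F(-E_3).
\end{equation}
Lu and Xia \cite{LX} recently proved that a CAMC disk in $\overline{\bR^3_+}$ satisfying \eqref{eq:Young} is a Wulff cap, provided that $F$ is uniformly elliptic and that $F$ and $X$ are of class $C^{4,\alpha}$. Their proof also uses transversality \cite[Section~3]{LX}. They describe the regularity assumption as technical. We remove it, and we remove uniform ellipticity as well.

\begin{theo}\label{thm:main}
Let $F$ be admissible and let $\omega_0$ satisfy \eqref{eq:range}. Let $X:\Dbar\to\bR^3$ be an oriented $C^1$ CAMC immersion satisfying \eqref{eq:Young}. Then $H_F\neq0$, and for some $c\in\bR^3$ the map $X$ is a diffeomorphism onto one of the two closed caps into which $\partial\bR^3_+$ cuts $c+\frac2{H_F}\Wulff$.
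\end{theo}

The disk is not assumed to stay on one side of the plane. The proof also gives the closed case.

\begin{theo}\label{thm:sphere}
Let $F$ be admissible and let $X:\bS^2\to\bR^3$ be an oriented $C^1$ CAMC immersion. Then $H_F\ne0$, and $X$ is a diffeomorphism onto a translate of $\frac2{H_F}\Wulff$.
\end{theo}

Admissibility is the natural hypothesis for $C^1$ surfaces. Indeed, a convex integrand is $C^1$ exactly when $\nu_F$ is determined by $\nu$, and it is strictly convex exactly when its Wulff shape is a $C^1$ surface. The theorems apply, for example, to every $\ell^p$ norm with $1<p<\infty$; for $p\ne2$ these norms are not covered by \cite{KP,LX}. They also allow ellipticity to fail, from above and from below, on all of $\bS^2$. We do not treat integrands whose Wulff shapes have facets or edges, surfaces that are only Lipschitz, or tangential contact.

Jikumaru and Koiso \cite{JK} found piecewise smooth CAMC spheres other than the Wulff shape for a nonconvex integrand. They conjectured that, for $C^2$ integrands, closed CAMC surfaces of genus zero lie in a homothetic image of $\Phi(\bS^2)$. Theorem~\ref{thm:sphere} confirms this when the integrand is strictly convex and the surface is a $C^1$ immersion. Among related results, Bastos \cite{Bastos} extended the method of \cite{GM} to capillary disks governed by elliptic equations, and Jia, Wang, Xia and Zhang \cite{JWXZ} classified embedded capillary CAMC hypersurfaces for uniformly elliptic integrands. The local equation that we meet is of the degenerate planar type studied in \cite{DS,LT}. We use no regularity theory for it.

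\medskip
\noindent\textbf{Idea of the proof.}
Normalize $H_F=2$. As in \cite{KP,LX}, we compare $X$ with its tangent Wulff shapes. Their centers form the continuous map
\[
 Y=X-\nu_F,
\]
the anisotropic version of Bonnet's parallel surface. We must show that $Y$ is constant. If it is not, we prove that $Y$ is a branched $C^1$ immersion in the interior, with the same tangent planes as $X$ and the opposite orientation. Both heights $X\cdot E_3$ and $Y\cdot E_3$ are constant on the boundary, and counting their critical points gives a contradiction. No reflection across the boundary is needed. The function $Y\cdot E_3$ is a $P$-function of the type used by Payne and Philippin \cite{PP}.

The main difficulty is to show that $Y$ collapses no continuum. The Hartman--Wintner expansion and the usual unique continuation theorems are not available. We use instead the $C^1$ potential $Z$ defined by $dZ=Y\times dX$; in classical terms, $Z$ is an infinitesimal bending of $X$ with rotation field $Y$. In a graph chart, one component of $Z$ is the stream function of the difference between $X$ and a Wulff shape. Together, the difference and its stream function form a planar map with nonnegative Jacobian, a standard device for equations in divergence form (see \cite{LT}).

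When this map has finite degree, a length--area argument shows that its fibers contain no continua. This is in the spirit of Iwaniec and \v Sver\'ak \cite{IS}, but the distortion need not be integrable. Its role is taken by the finite measure $\Delta F^\circ$, where $F^\circ$ is the dual norm. A continuum that fits in no graph chart requires a further step. There we build a six-parameter family of global maps whose Jacobians are nonnegative up to a controlled error, and we average over the family as in Crofton's formula.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} fixes the normalizations and defines $Y$ and $Z$. Section~\ref{sec:local} sets up the graph equations and determines the local structure of $Y$. Section~\ref{sec:index} contains the index argument and the proofs of both theorems. Three results stated in Section~\ref{sec:local} are proved in Appendices~\ref{app:osc}, \ref{app:ring} and~\ref{app:global}.

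\section{Preliminaries}\label{sec:prelim}

From now on, $\Sigma$ is $\Dbar$ or $\bS^2$, and $X$ is as in Theorem~\ref{thm:main} or Theorem~\ref{thm:sphere}. Statements about $\partial\Sigma$ are void for the sphere. Let
\[
 \rho(x):=F^\circ(x)=\sup_{z\in\bS^2}\frac{x\cdot z}{F(z)}.
\]
This function is convex, homogeneous of degree one and $C^1$ away from the origin, and $\Wulff=\{\rho=1\}$. Its gradient is bounded, constant on rays and injective on $\Wulff$. Moreover,
\begin{equation}\label{eq:dual}
 D\rho(\nu_F)=\frac{\nu}{F(\nu)},\qquad
 P\cdot\nu<F(\nu)=\nu_F\cdot\nu\quad\text{for }P\in\Wulff\setminus\{\nu_F\}.
\end{equation}
For vectors $k,l$ we have
\begin{equation}\label{eq:wedge}
 (k\cdot dX)\wedge(l\cdot dX)=(k\times l)\cdot\nu\,dA.
\end{equation}
We identify a $2$-form with its density, and write $a^-=\max\{-a,0\}$.

In oriented coordinates $\mathcal A_F(X)=\int F(\partial_1X\times\partial_2X)$. Hence the left side of \eqref{eq:CAMC} equals $-\int\sum_idV_i\wedge(\nu_F\times dX)_i$. In the sense of distributions we therefore have
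\begin{equation}\label{eq:forms}
 d(\nu_F\times dX)=H_F\,\nu\,dA,\qquad d(X\times dX)=2\nu\,dA,
\end{equation}
where the second identity holds for every $C^1$ immersion.

\begin{lemm}\label{lem:normalize}
We have $H_F\neq0$, and it suffices to prove the theorems for $H_F=2$ and $\omega_0=0$.
\end{lemm}

\begin{proof}
In the disk case, \eqref{eq:range} gives a point $o$ inside $\Wulff$ with $o\cdot E_3=-\omega_0$. The integrand $F(z)-o\cdot z$ is admissible. Passing to it translates $\Wulff$ and $\nu_F$ by $-o$, preserves \eqref{eq:forms}, and makes $\omega_0=0$.

If $H_F=0$, then Stokes' theorem gives
\[
 -2\mathcal A_F(X)=\int_\Sigma\sum_idX_i\wedge(\nu_F\times dX)_i
 =\int_{\partial\Sigma}X\cdot(\nu_F\times dX)=0,
\]
because $X$, $\nu_F$ and $dX$ are horizontal along $\partial\Sigma$. This is impossible. Finally, $\frac{H_F}2X$ has the same oriented normal as $X$ and has anisotropic mean curvature $2$.
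\end{proof}

We keep these normalizations and set $Y=X-\nu_F$. By \eqref{eq:forms}, the continuous form $Y\times dX$ is closed. Since $\Sigma$ is simply connected, there is $Z\in C^1(\Sigma;\bR^3)$ with
\begin{equation}\label{eq:Z}
 dZ=Y\times dX.
\end{equation}
We shall freely translate $X$, which translates $Y$, and then choose $Z$ again with any additive constant. The following boundary information is unaffected:
\begin{equation}\label{eq:bdry}
 X\cdot E_3=Y\cdot E_3=\text{const},\qquad \nu\ne\pm E_3\qquad\text{on }\partial\Sigma.
\end{equation}

\begin{lemm}\label{lem:constant}
If $Y$ is constant, the conclusions of Theorems~\ref{thm:main} and \ref{thm:sphere} hold.
\end{lemm}

\begin{proof}
After a translation, $X=\nu_F$ is an immersion into $\Wulff$. If $\Sigma=\bS^2$, it is a covering and hence a diffeomorphism.

Let $\Sigma=\Dbar$. By \eqref{eq:bdry}, $X\cdot E_3$ vanishes on $\partial\bD$ and has one sign, say positive, on an open collar. Let $V$ be the component of $\{X\cdot E_3>0\}$ containing this collar. Then $X$ is a proper local homeomorphism from $V$ to the open upper cap, hence a homeomorphism. So $V$ is simply connected, which forces $V=\bD$. If two boundary points had the same image, so would two nearby interior points. Thus $X$ is injective on $\Dbar$.
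\end{proof}

A \emph{continuum} is a compact connected set with more than one point. A map is \emph{light} if no fiber contains a continuum. A \emph{subsurface} is a set $\Omega=\{\varphi\ge s\}\subset\Sigma$, where $\varphi$ is smooth and $s$ is a regular value of $\varphi$ and of $\varphi|_{\partial\Sigma}$. Its \emph{frontier} is $\Gamma=\{\varphi=s\}$. We use Sto\"ilow's theorem in the following form; see \cite{LP}.

\begin{prop}\label{prop:Stoilow}
Let $f$ be a continuous, open and light map from a surface to $\bR^2=\mathbb C$. Near each point $p$ there are a topological chart $\zeta$ centered at $p$ and an integer $m\ge1$ such that $f-f(p)=\zeta^m$.
\end{prop}

\section{Graph equations and local structure}\label{sec:local}

Fix an interior point $p$, and normalize $Y(p)=Z(p)=0$. Let $e$ be a unit vector with $e\cdot\nu(p)>0$, and use positive orthonormal coordinates whose third axis is $e$. Near $p$ we have $X=(x,u(x))$ with $x=(x_1,x_2)$. Near $X(p)$, the surface $\Wulff$ is the graph of a strictly concave $C^1$ function $g$. Write $Y=(y,\vartheta)$. Then $\nu_F=(x-y,g(x-y))$, so
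\begin{equation}\label{eq:graph}
 Du=Dg(x-y),\qquad \vartheta=u-g(x-y),\qquad d(Z\cdot e)=y_1\,dx_2-y_2\,dx_1.
\end{equation}
For small $c\in\bR^2$ define the $C^1$ map
\[
 f_c=(w_c,\psi_c),\qquad w_c=u-g(x-c),\qquad \psi_c=Z\cdot e-c_1x_2+c_2x_1.
\]
Let $J_c=\det Df_c$, and let $\eta_g(t)=\sup_{|z|\le t}|Dg(x+z)-Dg(x)|$, which is also a function of $x$.

\begin{lemm}\label{lem:graph}
We have $J_c=Dw_c\cdot(y-c)$. Where $y\ne c$, one has $J_c>0$. Where $y=c$, one has $Df_c=0$ and $w_c=\vartheta$. Moreover, let $z\in\bR^2$ with $t=|z|>0$ small, and put $\Theta_z=(g(x)-g(x+z))/t$. Then
\begin{equation}\label{eq:graph-est}
 |Dw_0|+(d\Theta_z\wedge d\psi_0)^-\le3\Big(\frac{J_0}t+\eta_g(t)\Big).
\end{equation}
\end{lemm}

\begin{proof}
By \eqref{eq:graph}, $d\phi\wedge d\psi_c=D\phi\cdot(y-c)\,dx_1\wedge dx_2$ for every $\phi$, and $Dw_c=Dg(x-y)-Dg(x-c)$. The first assertions follow from the strict concavity of $g$.

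Write $w=w_0$. For any $z'$ with $|z'|=t$, concavity gives
\[
 g(x+z')\le g(x-y)+Dg(x-y)\cdot(z'+y),\qquad g(x-y)\le g(x)-Dg(x)\cdot y.
\]
Hence
\[
 -t\eta_g(t)\le g(x+z')-g(x)-Dg(x)\cdot z'\le J_0+Dw\cdot z'.
\]
Taking $z'$ opposite to $Dw$ yields $t|Dw|\le J_0+t\eta_g(t)$.

Next put $\phi=g(x+z)-g(x)$. Monotonicity of $Dg$ gives $(D\phi-Dw)\cdot(z+y)\le0$. Therefore
\[
 D\phi\cdot y\le J_0+t|Dw|+t\eta_g(t)\le2J_0+2t\eta_g(t).
\]
Since $\Theta_z=-\phi/t$, this proves \eqref{eq:graph-est}.
\end{proof}

The next lemma is our substitute for ellipticity. At points where $X\neq0$, put
\[
 \eta(t)=\sup\{|D\rho(X+z)-D\rho(X)|:|z|\le t,\ X+z\ne0\}.
\]
This is a bounded function of the point and of $t$, and it is nondecreasing in $t$.

\begin{lemm}\label{lem:osc}
Let $\Omega$ be a subsurface on which $X\cdot\nu>0$. Let $h\in C^1(\Omega;\bR^k)$, and suppose that $dh$ is either zero or injective at each zero of $h$. Put $\sigma=|h|$. Then, for every $L>0$,
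\[
 \int_{\Omega\cap\{\sigma>0\}}\frac{\eta(L\sigma)}{\sigma}\,dA<\infty.
\]
\end{lemm}

The proof is in Appendix~\ref{app:osc}. We also need a length--area estimate, proved in Appendix~\ref{app:ring}. For $v\in\bR^2$ write $\|v\|=\max\{|v_1|,|v_2|\}$.

\begin{lemm}\label{lem:ring}
Let $\Omega$ be a subsurface with nonempty frontier $\Gamma$, and let $K\subset\Omega$ be a continuum. Let $N:\Omega\to\bR^k$ be continuous and locally injective, and let $M>0$. There is $\varepsilon>0$ with the following property. Suppose that $r>0$, $f=(f^1,f^2)\in C^1(\Omega;\bR^2)$ and $\Theta_i^\pm\in C^1(\Omega)$, $1\le i\le k$, satisfy
\begin{enumerate}[label=\textup{(\alph*)}]
 \item $f=0$ on $K$ and $\|f\|>4r$ on $\Gamma$;
 \item $|\Theta_i^\pm\mp N_i|\le\varepsilon$ on $\Omega$;
 \item $\int_A|df^1\wedge df^2|\le Mr^2$, where $A=\{r<\|f\|<4r\}$.
\end{enumerate}
Then
\begin{equation}\label{eq:ring}
 \int_A\Big(|df^1|+\sum_{i,\pm}(d\Theta_i^\pm\wedge df^2)^-\Big)\,dA>\varepsilon r.
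\end{equation}
\end{lemm}

These two lemmas lead to the following global substitute for unique continuation. It is the main step of the paper, and is proved in Appendix~\ref{app:global}.

\begin{prop}\label{prop:global}
Suppose that $Y$ is not constant. For every translate of $X$ and every solution $Z$ of \eqref{eq:Z}, the set $\cN=\{X\in\Wulff,\ Z=0\}\subset\Sigma$ contains no continuum.
\end{prop}

\begin{lemm}\label{lem:light}
Suppose that $Y$ is not constant, and let $p$ be an interior point. One can choose the direction $e$ and a neighborhood $U$ of $p$ so that $f_c|_U$ is light for all small $c$.
\end{lemm}

\begin{proof}
We first choose $e$. Let $S=\{Y=0\}$. Since $dZ=0$ on $S$, the area formula gives $\cH^2(Z(S))=0$. Given $j\ge1$, cover $Z(S)\setminus B_{1/j}$ by small balls of radii $r_i$, with $\sum r_i^2$ arbitrarily small. The set of $e\in\bS^2$ for which $e^\perp$ meets the $i$-th ball has measure at most $Cjr_i$. By Fatou's lemma, $\cH^1(Z(S)\cap e^\perp)=0$ for almost every $e$. Fix such an $e$ with $e\cdot\nu(p)>0$.

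We have $f_0(p)=0$. Suppose that a continuum $K\subset f_0^{-1}(0)$ contains $p$. Its points are not isolated in the fiber, so $J_0=0$ on $K$. Lemma~\ref{lem:graph} gives $y=0$ and $\vartheta=0$ on $K$, that is, $K\subset S$. Then $Z(K)$ is a connected subset of $Z(S)\cap e^\perp$. It has zero length, so $Z(K)=\{0\}$. Thus $K\subset\cN$, contrary to Proposition~\ref{prop:global}.

It follows that $p$ is interior to arbitrarily small subsurfaces $\Omega$ whose frontier $\Gamma$ does not meet $f_0^{-1}(0)$. Fix one on which $|Y|<\frac14\min_{\bS^2}F$. Choose a neighborhood $U\subset\Omega$ of $p$ such that $f_c(U)\cap f_c(\Gamma)=\emptyset$ for all small $c$.

Suppose that $f_c$ is constant on a continuum $K\subset U$. As above, $y=c$ on $K$, and $\vartheta=w_c$ is constant there. Translate $X$ so that $Y=0$ on $K$. Then $X\cdot\nu>0$ on $\Omega$. Up to an additive constant, the map $f_c$ becomes the map $f=f_0$ of the translated surface. We may thus assume that $f=0$ on $K$ and $f\neq0$ on $\Gamma$.

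For small $r$, the degree formula gives $\int_AJ_0\,dx\le64r^2\deg(f,\Omega,0)$, where $A=\{r<\|f\|<4r\}$. The gradient $Dg(x)$ is a smooth function of $D\rho(x,g(x))$, and $|X-(x,g(x))|=|w_0|$. Hence $\eta_g(t)\le C\eta(Ct+|w_0|)$ for small $t$. Put $\sigma=|f|$ and fix $L\geq1$. By Lemma~\ref{lem:osc},
\[
 \int_A\eta_g(Lr)\le Cr\int_{\{0<\sigma<6r\}}\frac{\eta(CL\sigma)}\sigma=o(r)\qquad\text{as }r\to0.
\]
Now apply Lemma~\ref{lem:ring} with $N=Dg(x)$ and $\Theta_i^\pm=\Theta_{\mp te_i}$, where $t=Lr$ and $e_1,e_2$ are the coordinate vectors. Conditions (a)--(c) hold for small $r$, with $M$ independent of $L$. By \eqref{eq:graph-est}, the left side of \eqref{eq:ring} is at most $Cr/L+o(r)$. Taking $L$ large and then $r$ small gives a contradiction.
\end{proof}

\begin{prop}\label{prop:branched}
Suppose that $Y$ is not constant. In the graph chart of Lemma~\ref{lem:light}, the following hold near $p$.
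\begin{enumerate}[label=\textup{(\roman*)}]
 \item There are an orientation-preserving topological chart $\zeta$ centered at $p$ and an integer $k\ge1$ such that $y-y(p)=\bar\zeta^{\,k}$.
 \item Wherever $y$ is locally injective, $\vartheta$ is a $C^1$ function of $y$ with gradient $Du$.
\end{enumerate}
\end{prop}

\begin{proof}
Shrink $U$ so that Lemma~\ref{lem:light} applies to all $c$ near $y(U)$.

\emph{Step 1: the maps $f_c$.} Since $f_c$ is light, Lemma~\ref{lem:graph} shows that $J_c>0$ on a dense set. Each $q\in U$ has arbitrarily small neighborhoods $V$ with $f_c(q)\notin f_c(\partial V)$. The degree of $f_c|_V$ at $f_c(q)$ is positive, by the integral formula for the degree. So $f_c$ is open, as in Titus and Young \cite{TY}. By Proposition~\ref{prop:Stoilow}, near $q$ we have $f_c-f_c(q)=\zeta^m$, with $\zeta$ orientation preserving and $m\ge1$.

\emph{Step 2: if $y(q)=c$, then $m\geq2$.} Translate so that $c=0$, and suppose that $m=1$. Choose a closed disk $V$ around $q$ on which $f_0$ is injective. For $|c|\le\delta$, with $\delta$ small, the degree of $f_c|_V$ at $f_c(q)$ is one. Every preimage contributes at least one, so $f_c(q')\ne f_c(q)$ for all $q'\in V\setminus\{q\}$. Thus the loop
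\[
 c\longmapsto\frac{f_c(q+se_1)-f_c(q)}s,\qquad |c|=\delta,
\]
has winding number zero for all small $s>0$. As $s\to0$, it converges uniformly to the first column of $Df_c(q)$.

On the other hand, $\det Df_c(q)>0$ for $|c|=\delta$, and the second row of this matrix is $(c_2,-c_1)$, which winds once. In a loop of matrices with positive determinant, the rows and the columns have opposite winding numbers. This is a contradiction.

\emph{Step 3: proof of \textup{(i)}.} By Step~2, $y^{-1}(c)$ is contained in the branch set of $f_c$, so it is discrete. Let $y(q)=c$, and let $\zeta$ and $m$ be as in Step~1. Away from $q$, the chart $\zeta$ is a $C^1$ diffeomorphism. A small circle $|\zeta|=s$ is therefore a regular Jordan curve, whose tangent winds once. The tangent of its image under $f_c$ winds $m$ times. Along this curve, the columns of $Df_c$ therefore wind $m-1$ times, and the rows wind $1-m$ times. Since $Dw_c\cdot(y-c)>0$ on the curve, the local degree of $y$ at $q$ is $1-m<0$. Hence $y$ is open and discrete, and Proposition~\ref{prop:Stoilow} gives (i).

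\emph{Step 4: proof of \textup{(ii)}.} Let $y$ be injective near $q$, and translate so that $y(q)=0$. By Step~3, $f_0-f_0(q)=\zeta^2$. Put
\[
 h_c=f_c-f_0(q)-\big(Du(q)\cdot c,\ c_2x_1(q)-c_1x_2(q)\big).
\]
Let $\varepsilon>0$. Since $Dg(x(q))=Du(q)$, there is a neighborhood of $q$ on which $y$ is injective and $|h_c-\zeta^2|\le\lambda:=\varepsilon|c|$ for all small $c\neq0$.

On $V=\{|\zeta|^2\le2\lambda\}$, the map $h_c$ has degree two at the origin and satisfies $|h_c|\le3\lambda$. The component $V'$ of $\{|h_c|<4\lambda\}$ containing $V$ lies in $\{|\zeta|^2<5\lambda\}$. Thus $h_c:V'\to B_{4\lambda}$ is proper and has degree at least two. A connected covering of a disk has degree one, so $h_c$ has a critical point $q'\in V'$. By Lemma~\ref{lem:graph}, $y(q')=c$ and $w_c(q')=\vartheta(q')$. The first component of $h_c(q')$ now gives
\[
 |\vartheta(y^{-1}(c))-\vartheta(q)-Du(q)\cdot c|<4\varepsilon|c|.
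\]
So $\vartheta\circ y^{-1}$ is differentiable, and its gradient $Du\circ y^{-1}$ is continuous.
\end{proof}

\section{The index argument on the parallel surface}\label{sec:index}

Let $s$ be a continuous section of an oriented plane bundle over an oriented surface. Let $U$ be a relatively compact open set with $s\neq0$ on $\partial U$. We write $\ind(s,U)$ for the signed number of zeros in $U$ of a generic perturbation of $s$. This number is a topological invariant. We use the Poincar\'e--Hopf theorem in the following form. If $h$ is a $C^1$ function on a compact surface $S$, and $h$ is constant and has no critical point on each boundary circle, then $\ind(dh,S)=\chi(S)$.

Suppose that $Y$ is not constant. At each interior point $p$ choose a chart $\zeta$ and an integer $k(p)$ as in Proposition~\ref{prop:branched}, and put $\cB=\{p:k(p)\ge2\}$.

\begin{lemm}\label{lem:structure}
The set $\cB$ is closed and discrete in the interior of $\Sigma$. After shrinking, the charts $\zeta$ define a $C^1$ structure $\Sigma'$ on the interior, with the original topology and orientation. The map $Y$ is $C^1$ on $\Sigma'$, and $dY:T\Sigma'\to\nu^\perp$ is an orientation-reversing isomorphism away from $\cB$.
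\end{lemm}

\begin{proof}
Let $q$ lie in the chart at $p$, with $q\ne p$ if $p\in\cB$. By Proposition~\ref{prop:branched}, $Y$ maps a neighborhood of $q$ homeomorphically onto a $C^1$ surface with normal $\nu$. Every projection along a direction transversal to this surface is a local $C^1$ diffeomorphism. Hence $q\notin\cB$, and the transition maps are $C^1$.

In the chart at $p$ we have $y=y(p)+\bar\zeta^{\,k}$. Away from $p$ we also have $d\vartheta=Du\cdot dy$. The right side is continuous at $p$, so $\vartheta$ is $C^1$ there too. Thus
\begin{equation}\label{eq:dY}
 dY=\iota\circ d(\bar\zeta^{\,k}),\qquad \iota(v)=(v,Du\cdot v),
\end{equation}
and $\iota:\bR^2\to\nu^\perp$ preserves orientation.
\end{proof}

Put $\theta=Y\cdot E_3$ and $P=\{\nu=\pm E_3\}$. By \eqref{eq:bdry}, $P$ is a compact subset of the interior.

\begin{prop}\label{prop:index}
The critical points of $\theta$ on $\Sigma'\setminus P$ are the points of $\cB\setminus P$, and such a point $p$ has index $1-k(p)<0$. If $U\Subset\Sigma'$ is an open neighborhood of $P$ with $\partial U\cap\cB=\emptyset$, then
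\begin{equation}\label{eq:index}
 \ind(d\theta,U)=-\chi(\Sigma)-\sum_{p\in\cB\cap U}(k(p)-1).
\end{equation}
\end{prop}

\begin{proof}
Let $s=E_3-(E_3\cdot\nu)\nu$. This is a section of $\nu^\perp$ with zero set $P$. We have $d(X\cdot E_3)=s\cdot dX$ in the original structure, and $d\theta=s\cdot dY$ on $\Sigma'$. Since $dX$ is an orientation-preserving isomorphism, \eqref{eq:bdry} and the Poincar\'e--Hopf theorem give $\ind(s,U)=\chi(\Sigma)$.

At a point of $\cB$ where $s\ne0$, formula \eqref{eq:dY} shows that $s\cdot dY$ has the same index as $d\operatorname{Re}(\zeta^k)$, namely $1-k$. Now perturb $s$ inside $U$ so that it has finitely many zeros, none of them in $\cB$. At each of these zeros, $s\cdot dY$ and $s$ have opposite indices, because $dY$ reverses orientation. Summing the indices gives \eqref{eq:index}.
\end{proof}

The set $\cB$ might accumulate at $\partial\Sigma$. The next lemma needs only continuity there.

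\begin{lemm}\label{lem:boundary}
Let $\theta$ be continuous on $\Dbar$, zero on $\partial\bD$, and $C^1$ for some $C^1$ structure on $\bD$. Let $U\Subset\bD$ be open, with no critical point of $\theta$ on $\partial U$. If all critical points outside $U$ are isolated and have negative index, then $\ind(d\theta,U)\ge0$.
\end{lemm}

\begin{proof}
Suppose that $\ind(d\theta,U)<0$. Using a compatible smooth structure, perturb $\theta$ on a compact subset of $U$ so that it has finitely many critical points in $U$, all with nonzero critical values. The index is unchanged, and $\theta$ now has countably many critical values.

Choose $t>0$ such that $\pm t$ are regular values and $|\theta|>t$ at all critical points in $U$. Then $S=\{|\theta|\ge t\}$ is a nonempty compact surface in $\bD$, and
\[
 \chi(S)=\ind(d\theta,S)\le\ind(d\theta,U)<0.
\]
Let $V_0,\dots,V_n$ be the closures of the components of $\Dbar\setminus S$, with $\partial\bD\subset V_0$. Then $\sum_j\chi(V_j)=1-\chi(S)>0$. Also $\chi(V_0)\le0$, since $V_0$ has at least two boundary circles. So some $V_j\subset\bD$ is a disk bounded by a regular level curve, and $\ind(d\theta,V_j)=1$. But all critical points in $V_j$ lie outside $U$ and have negative index. This is a contradiction.
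\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:sphere}]
By Lemmas~\ref{lem:normalize} and \ref{lem:constant}, it is enough to show that $Y$ is constant. Suppose that it is not.

If $\Sigma=\bS^2$, take $U=\Sigma'$ in \eqref{eq:index}. The left side is $2$ and the right side is at most $-2$, a contradiction.

If $\Sigma=\Dbar$, then \eqref{eq:index} gives $\ind(d\theta,U)\le-1$. By \eqref{eq:bdry}, we may assume that $\theta=0$ on $\partial\bD$. Proposition~\ref{prop:index} and Lemma~\ref{lem:boundary} then give $\ind(d\theta,U)\geq0$, again a contradiction.
\end{proof}

\appendix

\section{Proof of the oscillation estimate}\label{app:osc}

\begin{proof}[Proof of Lemma~\ref{lem:osc}]
The distribution $\Delta\rho$ is a nonnegative Radon measure on $\bR^3\setminus\{0\}$. By homogeneity, it equals $s\,ds\otimes\mu$ in polar coordinates, for a finite measure $\mu$ on $\bS^2$. Put $\pi=X/|X|$. We claim that, on $\Omega$ and for small $t$,
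\begin{equation}\label{eq:osc-mu}
 t\,\eta(t)\le C\mu\big(B_{Ct}(\pi)\big).
\end{equation}

Fix a point of $\Omega$, and let $\gamma(z)=\rho(X+z)-\rho(X)-D\rho(X)\cdot z$. This function is convex and nonnegative, and $\gamma(0)=0$. So its mean $m(s)$ over the sphere $|z|=s$ satisfies $m(2s)\ge2m(s)$. Hence
\[
 m(3t)\le m(6t)-m(3t)=\int_{3t}^{6t}\frac{\Delta\rho(B_s(X))}{4\pi s^2}\,ds
 \le C\mu\big(B_{Ct}(\pi)\big).
\]
Convexity gives $t\sup_{B_t}|D\gamma|\le\sup_{B_{2t}}\gamma$, and subharmonicity gives $\sup_{B_{2t}}\gamma\le Cm(3t)$. This proves \eqref{eq:osc-mu}.

By compactness, it suffices to prove integrability near each zero $p_0$ of $h$. If $dh(p_0)$ is injective, then $\sigma\ge c\operatorname{dist}(\cdot,p_0)$ nearby. Since $\eta$ is bounded, the integral converges.

Suppose that $dh(p_0)=0$. As $X\cdot\nu>0$, the map $\pi$ is bi-Lipschitz on a small neighborhood $U$ of $p_0$. By shrinking $U$, we can make the Lipschitz constant of $\sigma|_U$ as small as we wish. By \eqref{eq:osc-mu} and Fubini's theorem,
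\[
 \int_{U\cap\{\sigma>0\}}\frac{\eta(L\sigma)}\sigma\,dA
 \le\frac CL\int_{\bS^2}\int_{S_v}\frac{dA}{\sigma^2}\,d\mu(v),
 \qquad S_v=\{q\in U:|\pi(q)-v|<CL\sigma(q)\}.
\]
For $q,q'\in S_v$ we have $\operatorname{dist}(q,q')\le C'L(\sigma(q)+\sigma(q'))$. If the Lipschitz constant of $\sigma|_U$ is at most $1/(3C'L)$, it follows that $\sigma(q)\le2\sigma(q')$. Thus $\sigma$ is comparable to a constant $\sigma_v$ on $S_v$, and $S_v$ has diameter at most $CL\sigma_v$. The inner integral is therefore at most $CL^2$.
\end{proof}

\section{Proof of the length--area estimate}\label{app:ring}

\begin{proof}[Proof of Lemma~\ref{lem:ring}]
Suppose that (a)--(c) hold and that \eqref{eq:ring} fails. We obtain a contradiction when $\varepsilon$ is small in terms of $X$, $\Omega$, $K$, $N$ and $M$. Lengths may be measured in the standard metric of $\Sigma$, which is comparable to the induced one.

Approximate $f$ and $\Theta_i^\pm$ in $C^1$ by smooth maps, keeping the set $A$ fixed. We may then assume that $\|f\|<r$ on $K$, that $\|f\|>3r$ on $\Gamma$, and that $\{2r\le\|f\|\le3r\}\subset A$. The other bounds hold with $2\varepsilon$ and $2M$ in place of $\varepsilon$ and $M$.

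Consider the rectangles $R=(-s,s)\times(-t,t)$ with $s,t\in(2r,3r)$. By Sard's theorem, for almost every $(s,t)$ the set $f^{-1}(\partial R)$ is a finite disjoint union of piecewise smooth Jordan curves and of arcs with endpoints on $\partial\Sigma$. Orient the regular level curves of $f^2$ by the unit tangent $\tau$ for which $d\Theta\wedge df^2=\partial_\tau\Theta\,|df^2|\,dA$ for every function $\Theta$. By the area and coarea formulas and Chebyshev's inequality, we can choose $(s,t)$ so that, in addition:
\begin{enumerate}[label=\textup{(\arabic*)}]
 \item the four corners of $R$ have at most $CM$ preimages;
 \item the preimage of the vertical sides has length at most $C\varepsilon$;
 \item each $(\partial_\tau\Theta_i^\pm)^-$ has integral at most $C\varepsilon$ over the preimage of the horizontal sides.
\end{enumerate}

By (1), each component of $f^{-1}(\partial R)$ consists of at most $CM+1$ pieces, each of which is mapped into one side of $R$. Let $\varpi$ be a modulus of continuity of $N$. By (2), $N$ has oscillation at most $\varpi(C\varepsilon)$ on a piece mapped into a vertical side. If $q$ precedes $q'$ on a piece mapped into a horizontal side, then (3) gives $\Theta_i^\pm(q')-\Theta_i^\pm(q)\ge-C\varepsilon$. Using both signs and (b), we obtain $|N_i(q')-N_i(q)|\le C\varepsilon$. Thus the oscillation of $N$ on each component is at most $C(M+1)(\varepsilon+\varpi(C\varepsilon))$.

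It follows that the diameters of the components tend to zero uniformly as $\varepsilon\to0$. Otherwise a Hausdorff limit of such components would be a continuum on which $N$ is constant, contrary to local injectivity.

Fix a continuum $K'\subset\Gamma$. The set $f^{-1}(\partial R)$ separates $K$ from $K'$ in $\Sigma$. Since $\Sigma$ is a disk or a sphere, one of its components already separates them. But a Jordan curve or cross-cut of small diameter has a complementary region of small diameter. That region contains $K$ or $K'$, which is impossible for small $\varepsilon$.
\end{proof}

\section{Proof of the global continuation statement}\label{app:global}

\begin{proof}[Proof of Proposition~\ref{prop:global}]
Suppose that $K\subset\cN$ is a continuum. Put
\[
 w=\rho(X)-1,\qquad \sigma=(w^2+|Z|^2)^{1/2},\qquad \cN_0=\cN\cap\{Y=0\}.
\]
Thus $\cN=\{\sigma=0\}$. In Steps 1--3, the constants $c,C$ depend only on $F$. We will fix a constant $L_0\ge1$ depending only on $F$, and then a small $\delta>0$.

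\medskip
\emph{Step 1: localization.} On $\cN_0$ we have $dZ=0$, and also $dw=0$ by \eqref{eq:dual}. On $\cN\setminus\cN_0$, \eqref{eq:dual} gives $Y\cdot\nu<0$, so $dZ=Y\times dX$ is injective. The points of $\cN\setminus\cN_0$ are therefore isolated in $\cN$, and there are at most countably many. In particular $K\subset\cN_0$. Also $\cN_0\ne\Sigma$, since $Y$ is not constant.

Choose $\delta_1\in(0,\delta)$ so that $|D\rho(Q')-D\rho(Q)|\le\delta$ whenever $Q\in\Wulff$ and $|Q'-Q|\le2\delta_1$. Choose a subsurface $\Omega\supset\cN_0$ on which $|Y|+L_0\sigma\le\delta_1$, and whose frontier $\Gamma$ is nonempty and disjoint from $\cN$. For small $\delta$ we have $X\cdot\nu>0$ on $\Omega$. So Lemma~\ref{lem:osc} applies to $h=(w,Z)$, and $N=D\rho(X)$ is locally injective on $\Omega$.

If $\cN_0$ does not meet $\partial\Sigma$, we take $\Omega$ disjoint from $\partial\Sigma$. If it does, \eqref{eq:bdry} shows that $X$ and $Y$ are horizontal on $\partial\Sigma$. Then $dZ$ is vertical along $\partial\Sigma$, and $Z$ vanishes at a point of this circle. In both cases,
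\begin{equation}\label{eq:C-bdry}
 X_3=Z_1=Z_2=0\qquad\text{on }\Omega\cap\partial\Sigma.
\end{equation}

\medskip
\emph{Step 2: consequences of convexity.} For $|z|\le\delta_1$ put
\[
 m=D\rho(\nu_F),\qquad n_z=D\rho(X+z),\qquad q_z=n_z-m,\qquad \cE_z=q_z\cdot(Y+z),
\]
and write $\cE=\cE_0$. Then $\cE_z\ge0$ by monotonicity of $D\rho$. We also have $|q_z|\le\delta$ and $|q_z|\le|q_0|+\eta(|z|)$. Since $m$ is parallel to $\nu$, we have $n_z\cdot dX=q_z\cdot dX$.

Convexity gives $m\cdot Y\le w\le n_0\cdot Y$. Hence
\begin{equation}\label{eq:C-1}
 |m\cdot Y-w|\le\cE,\qquad |Y\cdot\nu|\le C(\sigma+\cE).
\end{equation}
For $|z|=t\le\delta_1$, convexity also gives
\[
 m\cdot(Y+z)\le\rho(X+z)-1\le w+n_z\cdot z\le n_0\cdot(Y+z)+t\eta(t).
\]
Taking $z$ opposite to $q_0$, we obtain
\begin{equation}\label{eq:C-2}
 t|q_0|\le\cE+t\eta(t).
\end{equation}
Put $\beta=\sigma\eta(L_0\sigma)$. Apply \eqref{eq:C-2} with $t=L_0\sigma$, and distinguish the cases $\sigma\le t$ and $\sigma>t$, to get
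\begin{equation}\label{eq:C-3}
 \sigma|q_0|\le\frac{\cE}{L_0}+\beta,\qquad
 \eta(\sigma)\le\eta(t)+\frac\beta t,\qquad
 \sigma\eta(t)\le t\eta(t)+\beta.
\end{equation}

\medskip
\emph{Step 3: a family of planar maps.} For $a,b\in B_\delta\subset\bR^3$, define $f=(f^1,f^2)$ on $\Omega$ by
\[
 f^1=\rho(X+b\times Z)-1+(1-b\cdot X)w,\qquad f^2=(X-a)\cdot Z.
\]
Then $\|f\|\le C\sigma$, so $f=0$ on $K$. Put $T=X-a$. For small $\delta$ we have $T\cdot\nu\ge\kappa:=\frac12\min_{\bS^2}F$. By \eqref{eq:Z},
\[
 df^2=(T\times Y+Z)\cdot dX,\qquad |df^2|\le C\delta.
\]
By \eqref{eq:wedge}, for $|z|\le\delta_1$,
\[
 (n_z\cdot dX)\wedge df^2=(q_z\cdot Y)(T\cdot\nu)-(q_z\cdot T)(Y\cdot\nu)+(q_z\times Z)\cdot\nu.
\]
Since $q_z\cdot Y=\cE_z-q_z\cdot z$, \eqref{eq:C-1} gives
\begin{equation}\label{eq:C-4}
 \big|(n_z\cdot dX)\wedge df^2-(T\cdot\nu)\cE_z\big|\le C|q_z|\,(|z|+\sigma+\cE).
\end{equation}

First take $z=b\times Z$, so that $|z|\le\sigma$ and $dz=(b\cdot dX)Y-(b\cdot Y)\,dX$. Then
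\[
 df^1=(1-b\cdot Y)\,n_z\cdot dX+(1-b\cdot X)\,n_0\cdot dX+(n_z\cdot Y-w)\,b\cdot dX.
\]
The factor $1-b\cdot X$ in $f^1$ was chosen to produce the cancellation in the last term. Indeed, by \eqref{eq:C-1},
\[
 |n_z\cdot Y-w|=|\cE_z-q_z\cdot z+m\cdot Y-w|\le\cE_z+\cE+\sigma|q_z|.
\]
Let $J=df^1\wedge df^2$. Using \eqref{eq:C-4} for $z$ and for $0$, we find that, for small $\delta$,
\[
 J\ge\frac\kappa4(\cE+\cE_z)-C\sigma(|q_0|+|q_z|)
 \ge\Big(\frac\kappa4-\frac{2C}{L_0}\Big)\cE-3C\beta.
\]
We fix $L_0$ so large that
\begin{equation}\label{eq:C-5}
 J\ge c\,\cE-C\beta.
\end{equation}
The formula for $df^1$, together with $\cE_z\le C|q_z|$ and $\cE\le C|q_0|$, also gives $|df^1|\le C(|q_0|+\eta(\sigma))$.

Next take the constant vector $z=\pm tE_i$, where $E_1,E_2,E_3$ is the standard basis and $0<t\le\delta_1$. Put
\[
 \Theta_i^\pm=\frac{\rho(X+z)-\rho(X)}t.
\]
Then $\Theta_i^\pm\to\pm N_i$ uniformly as $t\to0$, and $t\,d\Theta_i^\pm=n_z\cdot dX-n_0\cdot dX$. By \eqref{eq:C-4} and $\cE_z\geq0$,
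\[
 t\,d\Theta_i^\pm\wedge df^2\ge-C\big(\cE+(t+\sigma)(|q_0|+\eta(t))\big).
\]
With \eqref{eq:C-2} and \eqref{eq:C-3}, these bounds yield
\begin{equation}\label{eq:C-6}
 |df^1|+\sum_{i,\pm}(d\Theta_i^\pm\wedge df^2)^-\le C\Big(\frac{\cE+\beta}t+\eta(t)\Big).
\end{equation}

\medskip
\emph{Step 4: the choice of parameters.} From now on, constants may also depend on $\delta$, $X$ and $\Omega$, but not on $a$, $b$ or $r$. We claim that, at each point of $\Omega$ with $\sigma>0$,
\begin{equation}\label{eq:C-7}
 \big|\{(a,b)\in B_\delta\times B_\delta:\|f\|\le7r\}\big|\le C\frac{r^2}{\sigma^2}.
\end{equation}
If $|Z|\le|w|$, then $f^1=(2-b\cdot X)w+O(\delta|Z|)$, so $|f^1|\ge|w|$. If $|Z|>|w|$ and $|X\cdot Z|\ge2\delta|Z|$, then $|f^2|\ge\delta|Z|$. In both cases $\|f\|\ge c\sigma$, and \eqref{eq:C-7} follows.

In the remaining case, $|Z|\ge\sigma/2$ and $|X\cdot Z|<2\delta|Z|$. Let $v=Z\times X/|Z\times X|$. Since $v\cdot X=0$, the derivative of $f^1$ with respect to $b$ in the direction $v$ is
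\[
 n_z\cdot(v\times Z)=\frac{|Z|^2\,n_z\cdot X-(X\cdot Z)\,n_z\cdot Z}{|Z\times X|}\ge c|Z|,
 \qquad z=b\times Z.
\]
Here we used $n_z\cdot X=\rho(X+z)-n_z\cdot z\ge\frac12$ and the smallness of $\delta$. So $\{b:|f^1|\le7r\}$ has measure at most $Cr/\sigma$. The same bound holds for $\{a:|f^2|\le7r\}$, since $f^2$ is affine in $a$ with gradient $-Z$. As $f^1$ does not depend on $a$ and $f^2$ does not depend on $b$, this proves \eqref{eq:C-7}.

On $\Gamma$ the function $\sigma$ is bounded below, and the maps $f$ are uniformly Lipschitz. Cover $\Gamma$ by $O(1/r)$ arcs on which every $f$ oscillates by at most $r$. By \eqref{eq:C-7}, the parameters for which $f$ has a zero on $\Gamma$ lie in a set of measure $O(r)$, for every $r$. So they form a null set.

Write $\bar a=(a_1,a_2,-a_3)$. Choose $(a,b)$ so that neither $(a,b)$ nor $(\bar a,b)$ is in this null set. Let $\Pi$ be the union of two equal small balls centered at these points. Then $\Pi$ is invariant under $a\mapsto\bar a$, and $\|f\|\ge c>0$ on $\Gamma$ for all parameters in $\Pi$. Let $\bE$ denote the average over $\Pi$. Constants may now depend on $\Pi$ as well.

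\medskip
\emph{Step 5: the area bound.} Let $\phi$ be a smooth radial function on $\bR^2$ with $0\le\phi\le1$, equal to $1$ on $B_6$ and to $0$ outside $B_7$. Then $\phi\,dv_1\wedge dv_2=d\alpha$, where
\[
 \alpha=\frac{v_1\,dv_2-v_2\,dv_1}{|v|^2}\int_0^{|v|}\phi(s)\,s\,ds,\qquad |\alpha|\le\frac C{|v|}.
\]
By Stokes' theorem,
\[
 \int_\Omega\phi(f/r)\,J\,dA=r^2\int_{\partial\Omega}(f/r)^*\alpha.
\]
The integral of $(f/r)^*\alpha$ over $\Gamma$ is bounded uniformly in $r$ and in the parameters. On $\Omega\cap\partial\Sigma$, \eqref{eq:C-bdry} gives $f^2=-a_3Z_3$. Replacing $a$ by $\bar a$ therefore changes the sign of $(f/r)^*\alpha$ there, so this part has average zero. Hence
\[
 \bE\int_\Omega\phi(f/r)\,J\,dA\le Cr^2.
\]
By \eqref{eq:C-7} and Lemma~\ref{lem:osc},
\[
 \bE\int_\Omega\phi(f/r)\,\beta\,dA\le Cr^2\int_{\Omega\cap\{\sigma>0\}}\frac{\eta(L_0\sigma)}\sigma\,dA\le Cr^2.
\]
By \eqref{eq:C-5}, $|J|+\cE+\beta\le C(J+C\beta)$. Since $\phi(f/r)=1$ on $A=\{r<\|f\|<4r\}$, we conclude that
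\begin{equation}\label{eq:C-8}
 \bE\int_A(|J|+\cE+\beta)\,dA\le M_0r^2,
\end{equation}
with $M_0$ independent of $r$.

\medskip
\emph{Step 6: conclusion.} Fix $L\ge1$. On $A$ we have $\sigma\ge cr$. By \eqref{eq:C-7}, Lemma~\ref{lem:osc} and dominated convergence,
\begin{equation}\label{eq:C-9}
 \bE\int_A\eta(Lr)\,dA\le Cr\int_{\Omega\cap\{\sigma\ge cr\}}\frac r\sigma\cdot\frac{\eta(L\sigma/c)}\sigma\,dA=o(r)
 \qquad\text{as }r\to0.
\end{equation}
For each small $r$, Chebyshev's inequality gives a parameter in $\Pi$ for which the integrals in \eqref{eq:C-8} and \eqref{eq:C-9} are both at most three times their averages.

Let $\varepsilon$ be given by Lemma~\ref{lem:ring} for $M=3M_0$, and take $t=Lr$ in the definition of $\Theta_i^\pm$. Conditions (a)--(c) of that lemma hold for small $r$. By \eqref{eq:C-6}, the left side of \eqref{eq:ring} is at most $CM_0r/L+o(r)$. Choosing $L$ large and then $r$ small contradicts \eqref{eq:ring}.
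\end{proof}

\begin{thebibliography}{99}

\bibitem{Ando} N.~Ando, \emph{Hartman--Wintner's theorem and its applications}, Calc. Var. Partial Differential Equations \textbf{43} (2012), 389--402.

\bibitem{Bastos} H.~N.~Bastos, \emph{Uniqueness of capillary disks in three-dimensional domains}, arXiv:2603.25929.

\bibitem{DS} D.~De Silva and O.~Savin, \emph{Minimizers of convex functionals arising in random surfaces}, Duke Math. J. \textbf{151} (2010), 487--532.

\bibitem{GM} J.~A.~G\'alvez and P.~Mira, \emph{Uniqueness of immersed spheres in three-manifolds}, J. Differential Geom. \textbf{116} (2020), 459--480.

\bibitem{GMT} J.~A.~G\'alvez, P.~Mira and M.~P.~Tassi, \emph{A quasiconformal Hopf soap bubble theorem}, Calc. Var. Partial Differential Equations \textbf{61} (2022); arXiv:2103.12665.

\bibitem{Hopf} H.~Hopf, \emph{Differential geometry in the large}, Lecture Notes in Math. 1000, Springer, 1983.

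\bibitem{IS} T.~Iwaniec and V.~\v Sver\'ak, \emph{On mappings with integrable dilatation}, Proc. Amer. Math. Soc. \textbf{118} (1993), 181--188.

\bibitem{JWXZ} X.~Jia, G.~Wang, C.~Xia and X.~Zhang, \emph{Alexandrov's theorem for anisotropic capillary hypersurfaces in the half-space}, Arch. Ration. Mech. Anal. \textbf{247} (2023), Paper No.~25.

\bibitem{JK} Y.~Jikumaru and M.~Koiso, \emph{Non-uniqueness of closed embedded non-smooth hypersurfaces with constant anisotropic mean curvature}, arXiv:1903.03958.

\bibitem{KP} M.~Koiso and B.~Palmer, \emph{Anisotropic umbilic points and Hopf's theorem for surfaces with constant anisotropic mean curvature}, Indiana Univ. Math. J. \textbf{59} (2010), 79--90.

\bibitem{LT} X.~Lamy and R.~Tione, \emph{Hyperbolic regularization effects for degenerate elliptic equations}, arXiv:2601.04753.

\bibitem{LX} C.~Lu and C.~Xia, \emph{Hopf-Nitsche-type theorem for anisotropic capillary disks in a half $3$-space}, arXiv:2609.29289.

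\bibitem{LP} R.~Luisto and P.~Pankka, \emph{Sto\"ilow's theorem revisited}, Expo. Math. \textbf{38} (2020), 303--318.

\bibitem{Nitsche} J.~C.~C.~Nitsche, \emph{Stationary partitioning of convex bodies}, Arch. Rational Mech. Anal. \textbf{89} (1985), 1--19.

\bibitem{PP} L.~E.~Payne and G.~A.~Philippin, \emph{Some maximum principles for nonlinear elliptic equations in divergence form with applications to capillary surfaces and to surfaces of constant mean curvature}, Nonlinear Anal. \textbf{3} (1979), 193--211.

\bibitem{RosSouam} A.~Ros and R.~Souam, \emph{On stability of capillary surfaces in a ball}, Pacific J. Math. \textbf{178} (1997), 345--361.

\bibitem{Schneider} R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge Univ. Press, 2014.

\bibitem{TY} C.~J.~Titus and G.~S.~Young, \emph{The extension of interiority, with some applications}, Trans. Amer. Math. Soc. \textbf{103} (1962), 329--340.

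\bibitem{Wente} H.~C.~Wente, \emph{Counterexample to a conjecture of H.~Hopf}, Pacific J. Math. \textbf{121} (1986), 193--243.

\end{thebibliography}

\end{document}
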